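\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\begin{frontmatter}

\title{Breaking parameter modulated chaotic communication with arbitrary plaintext waveforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Known attacks on chaotic parameter modulation exploit a slow or digital plaintext. We break Feki's Lorenz cryptosystem, and every analytic transmitter of the same form, without that assumption. For every Lorenz key and almost every bounded plaintext waveform, five zero crossings of the ciphertext determine the effective key and the plaintext, and four do not always suffice. Nine crossings determine the plaintext even if the equations of the transmitter are unknown. In white noise, the key is recovered at the optimal rate and the intruder decodes at the same rate as the key holder.
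\end{abstract}

\end{frontmatter}

\section{Introduction}

Chaotic parameter modulation hides a message in one coefficient of an oscillator and uses the other coefficients as the key. In the Lorenz scheme of Feki \cite{Feki}, the transmitter is
\begin{equation}\label{eq:lorenz}
\dot x_1=-(\sigma_1+\theta(t))x_1+\sigma_2x_2,\quad
\dot x_2=rx_1-x_2-x_1x_3,\quad
\dot x_3=x_1x_2-bx_3,
\end{equation}
with positive parameters. The ciphertext is $y=x_1$, and the message is $\theta=\pm2.5$, sent at $0.2$ bits per second. \'Alvarez, Montoya, Romera and Pastor \cite{AMRP} recovered this message in simulations, blindly from the power of $y$ and more accurately by generalized synchronization.

Other attacks use return maps \cite{Perez}, mismatched or adaptive receivers \cite{Yang,Zhou}, or the short-time period \cite{Period}. All of them need the parameter to stay nearly constant while a statistic settles. Methods that recover the Lorenz key \cite{Stojanovski,Orue}, and the rigorous results of \cite{Carlson,Ahmad}, concern constant parameters. The algebraic attack of \cite{Anstett} assumes a known plaintext.

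This leaves open an obvious defence, which is to let $\theta$ be an arbitrary waveform. The key holder can still decode it. The intruder faces one observed function and one unknown function, and on an interval where $y\neq0$ every key explains the ciphertext. Identifiability tests for time-varying parameters \cite{Martinelli}, applied at a generic point, therefore cannot find the key. We prove that the defence nevertheless fails.

Put $p=\sigma_2x_2$, $q=\sigma_2(r-x_3)$, $c=b\sigma_2r$ and $a=\sigma_1+\theta$. Then \eqref{eq:lorenz} becomes
\begin{equation}\label{eq:pq}
\dot y=p-a(t)y,\qquad \dot p=yq-p,\qquad \dot q=c-yp-bq .
\end{equation}
We call $a$ the plaintext and $(b,c)$ the effective key. No receiver can separate $\sigma_2$ from $r$, or $\sigma_1$ from a constant offset of the message. More generally, we consider transmitters
\begin{equation}\label{eq:tx}
\dot y=F(y,\xi)-a(t)y,\qquad \dot\xi=G(y,\xi),\qquad 0\le t\le T,
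\end{equation}
where $F$ and $G$ are real analytic on $\R\times\Xi$, the set $\Xi\subset\R^d$ is open, and $a$ is bounded and measurable. The vector $\xi$ contains the hidden variables and the key, whose derivative is zero. We call $\xi_0=\xi(0)$ the \emph{secret}. For \eqref{eq:pq}, $\xi=(p,q,b,c)\in\R^2\times(0,\infty)^2$ and $d=4$.

Write $H(\xi)=F(0,\xi)$. We consider only \emph{regular} ciphertexts: the solution exists on $[0,T]$, $y(0)y(T)\ne0$, and $H(\xi(t))\neq0$ at every zero of $y$. The zeros are then finitely many \emph{crossings} $t_1<\dots<t_m$. For \eqref{eq:pq} the condition on $H$ is automatic, because the set $y=p=0$ is invariant. Its crossings are the usual changes of lobe.

To make ``almost every plaintext'' precise, call a random plaintext \emph{diffuse} if
\[
a=a_0+\sum_{i\ge1}\alpha_i\varphi_i ,
\]
where $a_0$ and the $\varphi_i$ are bounded measurable functions, the $\varphi_i$ span a dense subspace of $L^1(0,T)$, the $\alpha_i$ are independent and have densities, and the series converges uniformly almost surely. By the Karhunen--Lo\`eve expansion, this includes every continuous Gaussian process with injective covariance operator, band-limited or not. It also includes any fixed message plus an arbitrarily small such process. The key and the initial state are arbitrary throughout.

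Sec.~\ref{sec:blind} shows that any model which fits more crossings than it has adjustable numbers is almost surely synchronized with the transmitter. This gives a blind attack. Sec.~\ref{sec:key} recovers the key from $d+1$ crossings, shows that this number is sharp for \eqref{eq:pq}, and treats digital plaintexts. Sec.~\ref{sec:noise} finds the optimal accuracy in noise.

Several ideas come from earlier work. Zero crossings were used in \cite{Chee} to remove a periodic multiplicative mask, and singular points of an observer were proposed as a source of security in \cite{Boutat}. We use the Lie derivatives of \cite{HK}. Our dimension count is of the kind used by Sontag \cite{Sontag02} for independent experiments, and the genericity of nonsingular inputs goes back to \cite{Sontag92}. Those theorems do not apply directly, since here there is a single record, the input is unknown, and the useful instants depend on it. To our knowledge, the theorems below are new.

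\section{Blind zero-crossing attack}\label{sec:blind}

The weakness of \eqref{eq:tx} is that the plaintext is multiplied by the ciphertext. It therefore drops out at each crossing, where $\dot y(t_j)=H(\xi(t_j))$.

The intruder chooses an analytic response system
\[
\dot\zeta=\tilde G(y,\zeta),\qquad \zeta(0)=\omega\in Z\subset\R^n\ \text{($Z$ open)},
\]
with an analytic output $\tilde F(y,\zeta)$, and drives it with the ciphertext. Its $n$ adjustable numbers $\omega$ include its coefficients, and it need not resemble the transmitter. Only responses $\zeta_\omega$ that exist on $[0,T]$ are considered. Put $\tilde H=\tilde F(0,\cdot)$. The intruder adjusts $\omega$ so that
\begin{equation}\label{eq:cross}
\tilde H(\zeta_\omega(t_j))=\dot y(t_j),\qquad j=1,\dots,m,
\end{equation}
and outputs
\begin{equation}\label{eq:decode}
\tilde a=\frac{\tilde F(y,\zeta_\omega)-\dot y}{y}.
\end{equation}
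We say that $\omega$ is \emph{compatible} with the ciphertext if some bounded plaintext makes this model produce $y$.

\begin{lemma}\label{lem:compat}
The value $\omega$ is compatible if and only if \eqref{eq:cross} holds.
\end{lemma}

\begin{proof}
The only possible plaintext is \eqref{eq:decode}, and $\tilde a-a=W/y$ with $W=\tilde F(y,\zeta_\omega)-F(y,\xi)$. The function $W$ is Lipschitz in $t$. The ciphertext vanishes only at the $t_j$, and $|y|$ is comparable to $|t-t_j|$ near $t_j$. So $W/y$ is bounded exactly when every $W(t_j)$ is zero.
\end{proof}

Thus the ciphertext gives exactly one equation per crossing. One equation more than the number of unknowns already forces synchronization at all times.

\begin{theorem}\label{th:main}
Fix a transmitter, its initial state, and a response system with $n$ adjustable numbers. For a diffuse plaintext, the following holds almost surely for all $\omega$ at once. If \eqref{eq:cross} holds at $n+1$ crossings, then
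\[
\tilde H(\zeta_\omega(t))=H(\xi(t))\quad\text{for all }t\in[0,T].
\]
\end{theorem}

\begin{corollary}\label{cor:blind}
Suppose that $F$ does not depend on $y$, and that $F$ and $G$ are polynomials in $y$ and $l$ hidden variables, with $\nu$ monomials in total. Then $l+\nu+1$ crossings almost surely determine a diffuse plaintext, even if $l$, $\nu$ and the monomials are unknown. For \eqref{eq:pq}, nine crossings suffice.
\end{corollary}

\begin{proof}
Consider all polynomial response systems whose output does not involve $y$. Each is given by a number of variables and a list of monomials, with the coefficients and initial values adjustable. There are countably many, so Theorem~\ref{th:main} holds for all of them almost surely. Accept any one with $n<m$ that satisfies \eqref{eq:cross}. By the theorem, \eqref{eq:decode} equals $a$. If $m>l+\nu$, the true model is acceptable. In \eqref{eq:pq}, $l=2$ and $\nu=6$.
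\end{proof}

We prove Theorem~\ref{th:main} in a form that will be used again. Let $\dot z=X(y,z)$ be an analytic system on $\R\times P$, with $P\subset\R^N$ open, whose first $d$ equations are $\dot\xi=G(y,\xi)$. Let $D$ be analytic on $P$. For a constant $v$, write $L_vK=\nabla K\cdot X(v,\cdot)$. Call a point of $P$ \emph{silent} if all the functions $L_{v_1}\cdots L_{v_i}D$, $i\ge0$, vanish there. By continuity it is enough to test rational $v_1,\dots,v_i$.

The silent set is closed. At a silent point, each of these functions has zero Taylor series along the flow of $X(v,\cdot)$. So the set is invariant under that flow in both time directions. Approximating $y$ by step functions shows that it is also invariant, in both directions, under the drive $y$.

\begin{lemma}\label{lem:count}
Let $z_0(\omega)$ be a smooth family of non-silent initial states with first block $\xi_0$, where $\omega$ ranges over an open subset of $\R^k$, $k\ge0$. For a diffuse plaintext, almost surely there is no $\omega$ for which $D(z(t))$ vanishes at $k+1$ crossings.
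\end{lemma}

\begin{proof}
\emph{Step 1: an equation at each crossing.} Suppose that $D(z(\tau))=0$ at a crossing $\tau$. The point $z(\tau)$ is not silent. Take a shortest iterated derivative, with rational $v_i$, that is nonzero there, and remove its outermost operator. This gives a function $K$, from a fixed countable list, such that
\begin{equation}\label{eq:K}
K(z(\tau))=0,\qquad L_vK(z(\tau))\neq0\ \text{ for some }v .
\end{equation}

Vary the plaintext in a bounded direction $e$, keeping the initial state fixed. The variations satisfy
\[
\delta\dot y=(\partial_yF-a)\,\delta y+\nabla_zF\cdot\delta z-ye,\qquad
\delta\dot z=\partial_yX\,\delta y+\partial_zX\,\delta z .
\]
Although $a$ is only measurable, $ay$ is uniformly small near $\tau$, so $\dot y$ is uniformly close to $H(\xi(\tau))\ne0$ there. The crossing therefore persists and is locally unique. It is a $C^1$ function of any finite set of plaintext coefficients, with $\delta\tau=-\delta y(\tau)/H(\xi(\tau))$.

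Let $\Phi=K(z(\tau))$, with $\tau$ following the crossing. Solve backwards the adjoint system
\begin{equation}\label{eq:adj}
\dot\mu=-(\partial_yF-a)\mu-\lambda\cdot\partial_yX,\qquad
\dot\lambda=-\mu\nabla_zF-(\partial_zX)^{T}\lambda,
\end{equation}
from $\lambda(\tau)=\nabla K(z(\tau))$ and $\mu(\tau)=-L_0K(z(\tau))/H(\xi(\tau))$. Then $\delta\Phi$ is the value of $\mu\,\delta y+\lambda\cdot\delta z$ at $\tau$. The time derivative of this expression is $-\mu ye$, so
\begin{equation}\label{eq:dPhi}
\delta\Phi=-\int_0^\tau\mu\,y\,e\,dt .
\end{equation}

\emph{Step 2: the degenerate case.} Suppose that $\mu\equiv0$ on an interval $J=(\tau',\tau)$, which we may take free of crossings. Then $L_0K(z(\tau))=0$. By \eqref{eq:adj}, on $J$ the vector $Q=(z,\lambda)$ satisfies
\[
\dot Q=V(y,Q):=\bigl(X,\,-(\partial_zX)^T\lambda\bigr),\qquad
f(y,Q):=\lambda\cdot\partial_yX(y,z)=0 .
\]
If every $\partial_y^if$ vanished along $J$, analyticity would give $f(v,Q(t))=0$ for all real $v$. Letting $t\to\tau$, the number $L_vK(z(\tau))=\lambda(\tau)\cdot X(v,z(\tau))$ would be independent of $v$. It would then be zero for all $v$, contrary to \eqref{eq:K}.

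So there is a least $i\ge1$ such that $\partial_y^if$ is nonzero at some time in $J$. Near that time, $(y,Q)$ lies in the set
\[
\{\partial_y^{i-1}f=0,\ \partial_y^if\neq0\}.
\]
By the implicit function theorem, this set is covered by countably many relatively open analytic graphs $y=\psi(Q)$. They depend only on $X$ and $i$. Hence, on some interval $I\subset J$ with rational ends, $y=\psi(Q)$ and $\dot Q=V(\psi(Q),Q)$. On $I$, the plaintext $a=(F-\dot y)/y$ is therefore a smooth function of $t$ and of the value of $Q$ at the left end of $I$. Thus $a|_I$ lies in one of countably many fixed families with $2N$ parameters. Call such a plaintext \emph{exceptional}.

\emph{Step 3: exceptional plaintexts have probability zero.} Fix $I$ and $\psi$. Choose $2N+1$ of the $\varphi_i$ that are linearly independent on $I$. Choose a bounded linear map $\ell:L^1(I)\to\R^{2N+1}$ that is invertible on their span. Given the other coefficients, $\ell(a|_I)$ has a density. The image of the family under $\ell$ is a smooth image of an open subset of $\R^{2N}$, so it is Lebesgue null.

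\emph{Step 4: counting dimensions.} Let $a$ be non-exceptional, and suppose that for some $\omega$ the function $D(z(t))$ vanishes at crossings $\tau_1<\dots<\tau_{k+1}$. Step 1 gives functions $K_j$ and quantities $\Phi_j$ that all vanish. By \eqref{eq:dPhi}, the derivative of $\Phi_j$ has the kernel $-\mu_jy\mathbf 1_{[0,\tau_j]}$. This kernel is zero after $\tau_j$. By Step 2, it is not identically zero on any interval ending at $\tau_j$. The $k+1$ kernels are therefore linearly independent. Since the $\varphi_i$ span a dense subspace of $L^1$, the matrix $(\partial\Phi_j/\partial\alpha_i)_{i\le M}$ has rank $k+1$ for some $M$.

There are countably many choices of $M$, of the $K_j$, and of rational intervals that isolate the $\tau_j$. Fix one choice, and fix the $\alpha_i$ with $i>M$. Then $(\Phi_1,\dots,\Phi_{k+1})$ is a $C^1$ map of $(\alpha_1,\dots,\alpha_M,\omega)$ on an open subset of $\R^{M+k}$. Its zeros of rank $k+1$ form a $C^1$ manifold of dimension $M-1$, whose projection to $\R^M$ is Lebesgue null. The corresponding event is measurable, being the projection of a locally closed set along $\R^k$. Fubini's theorem gives it probability zero.
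\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $z=(\xi,\zeta)$ and $D=\tilde H(\zeta)-H(\xi)$. Apply Lemma~\ref{lem:count} to the open set of those $\omega$ for which $(\xi_0,\omega)$ is not silent. Almost surely, every $\omega$ that fits $n+1$ crossings makes $(\xi_0,\omega)$ silent. By invariance, $D(z(t))=0$ for all $t$.
\end{proof}

\section{Key recovery attack}\label{sec:key}

An intruder who knows the form of the transmitter can use it as the response system and obtain the key as well. Assume from now on that $\dot\xi=G(v(t),\xi)$ has a solution on $[0,T]$ for every bounded drive $v$ and every initial value in $\Xi$. Let $\xi_\omega$ be the response to the ciphertext, and put
\[
\Psi(\omega)=\bigl(H(\xi_\omega(t_j))\bigr)_{j\le m}.
\]
The compatible secrets are the solutions of $\Psi(\omega)=\Psi(\xi_0)$.

Call the transmitter \emph{observable} if $H$ and its iterated Lie derivatives along the fields $G(v,\cdot)$ separate the points of $\Xi$, and their differentials span $\R^d$ at every point.

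\begin{theorem}\label{th:key}
Let the transmitter be observable and the plaintext diffuse. Almost surely, every square submatrix of $\Psi'(\xi_0)$ is nonsingular, and:
\begin{enumerate}
\item[(i)] if $m\ge d+1$, then $\xi_0$ is the only compatible secret and $a$ the only possible plaintext;
\item[(ii)] if $m=d$, then $\xi_0$ is isolated among the compatible secrets;
\item[(iii)] if $m<d$, the compatible secrets near $\xi_0$ form a manifold on which any $d-m$ coordinates can be chosen freely.
\end{enumerate}
The Lorenz transmitter \eqref{eq:pq} is observable. Five crossings therefore determine its effective key and plaintext, while three leave $b$ undetermined.
\end{theorem}

\begin{proof}
By observability, $(\xi_0,\omega)$ is silent only if $\omega=\xi_0$. The proof of Theorem~\ref{th:main} now gives (i).

For the submatrices, take $z=(\xi,\eta)$ with $\dot\eta=\partial_\xi G\,\eta$ and $D=\nabla H(\xi)\cdot\eta$. The values of $D$ at the crossings are the entries of $\Psi'(\xi_0)\eta(0)$. The Lie derivatives of $D$ are the differentials of those of $H$, applied to $\eta$. So $z$ is silent only if $\eta=0$. Let $\eta(0)$ be supported on $l$ chosen coordinates, one of which equals $1$. Lemma~\ref{lem:count}, with $k=l-1$, shows that no such vector is annihilated by $l$ rows of $\Psi'(\xi_0)$. Hence every $l\times l$ submatrix is nonsingular. The implicit function theorem gives (ii) and (iii).

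For \eqref{eq:pq}, the span of the Lie derivatives of $H=p$ is closed under
\[
L_0=-p\,\partial_p+(c-bq)\,\partial_q,\qquad \Omega=L_1-L_0=q\,\partial_p-p\,\partial_q .
\]
It contains $\Omega p=q$, $L_0q=c-bq$ and $\Omega^2(c-bq)=bq$, and hence $c$. It also contains $L_0(bq)=bc-b^2q$ and $\Omega^2(bc-b^2q)=b^2q$, and hence $bc$. Since $c>0$, the functions $p,q,c,bc$ are global coordinates on $\Xi$.
\end{proof}

For the Lorenz system the attack is a one-dimensional search. Once $b$ is fixed, $\Psi$ is linear in $(p(0),q(0),c)$. The intruder scans $b$ until the measured slopes lie in the range of this $m\times3$ linear map, solves the linear system, and applies \eqref{eq:decode}.

The number five cannot be lowered.

\begin{proposition}\label{prop:four}
Fix $T>0$, a Lorenz key, and an initial state with $y(0)\ne0$ and $(p(0),q(0))\neq0$. There is a nonempty open set of plaintexts in $C[0,T]$ whose ciphertexts have exactly four crossings and are compatible with two different effective keys.
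\end{proposition}

\begin{proof}
Put $u=p+iq$. The terms of \eqref{eq:pq} that contain $y$ contribute $-iyu$ to $\dot u$. We first use an idealized drive made of three operations.
\begin{itemize}
\item An impulse rotates $u$, by the same angle for every secret. Any angle modulo $2\pi$ is available with either sign of $y$.
\item A pause of length $\tau$, with $y=0$, multiplies $p$ by $e^{-\tau}$ and replaces $q$ by $\rho(1-w)+wq$. Here $\rho=c/b$ and $w=e^{-b\tau}$.
\item A reading records $p$.
\end{itemize}
Fix $\tau<T/3$ and $w'\in(1-w,1)$ with $w'\ne w$. Put $q_*=\rho(1-w)$ and $q_1=-q_*/(w+w')$, so that $|q_1|<q_*$. Apply the following programme.
\begin{enumerate}
\item Take two readings, at angles that differ by a non-multiple of $\pi$.
\item Rotate the true state to $q=0$, pause for $\tau$, rotate by $\pm\pi/2$, and read. The result is $\pm q_*$.
\item Rotate the true state to $q=q_1$, which is possible because $|u|\ge q_*$. Pause for $2\tau$, rotate by $\pm\pi/2$, and read. The result is $\pm(q_*(1+w)+q_1w^2)\neq0$.
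\end{enumerate}
Choose the angles so that the four readings alternate in sign, the first being opposite to $y(0)$.

A secret $(\tilde u(0),\tilde\rho,\tilde w)$ matches the first two readings exactly when $\tilde u(0)=u(0)$. It then matches the third exactly when $\tilde\rho(1-\tilde w)=q_*$. Given these, the fourth equation is
\[
(\tilde w-w)\bigl(q_*+q_1(\tilde w+w)\bigr)=0 .
\]
It has the simple root $\tilde w=w'$, which gives a different positive key. The system is triangular, so its Jacobian is nonsingular at this second solution.

Now approximate the programme by a true ciphertext. Replace impulses by short pulses of the same area, and pauses by small nonzero values. For each reading, bring $|y|$ to a small value and run the transmitter with $a=\sigma_1$. Since $p$ has the opposite sign, $y$ crosses zero within a correspondingly short time. Outside these four episodes, choose $y$ to be $C^1$ and free of zeros, matching at the junctions. Then $a=(p-\dot y)/y$ is continuous.

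Let $\phi(t)=\int_0^ty$. The variable $e^{i\phi}u$ obeys an affine equation with bounded coefficients that depend on the drive only through $\phi$. As the approximation is refined, $\phi$ converges to the programmed angles, almost everywhere and at the readings. By dominated convergence and Gronwall's inequality, $\Psi$ and $\Psi'$ converge locally uniformly to their idealized versions. The nonsingular second solution therefore persists. For the same reason it persists under uniformly small changes of $a$.
\end{proof}

These plaintexts have large amplitude, but their set has positive probability under every Gaussian law with full support in $C[0,T]$.

Exactly digital plaintexts, as in \cite{Feki}, are not diffuse, but they are easier to attack. An isolated transition at a time $\tau$ makes $\dot y$ jump by $-y(\tau)\,(a(\tau^+)-a(\tau^-))$. This elementary fact reveals every such transition with $y(\tau)\neq0$, without a model and without delay. One transition also determines the key, with no exceptional plaintexts and no restriction on the bit rate.

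\begin{proposition}\label{prop:digital}
In \eqref{eq:pq}, let $a$ take countably many values. Suppose that there is an interval $J$ on which $y\neq0$ and $a$ is not almost everywhere constant. Then no other secret produces the same ciphertext from a plaintext with countably many values.
\end{proposition}

\begin{proof}
A locally Lipschitz function maps null sets to null sets. If it takes countably many values outside a null set, its image is a null interval, so it is constant. In particular, $\dot y$ cannot be locally Lipschitz on $J$, since $a=(p-\dot y)/y$ would then be constant.

Mark a second explanation with tildes. The same remark shows that $\tilde a-a=(\tilde p-p)/y$ is a constant $\kappa$ on $J$. Differentiating $\tilde p-p=\kappa y$ gives
\[
\kappa\dot y=y(\tilde q-q)-\kappa y .
\]
As $\dot y$ is not locally Lipschitz, $\kappa=0$. Hence $\tilde p=p$, $\tilde q=q$ and $(\tilde b-b)q=\tilde c-c$ on $J$.

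Suppose that $\tilde b\ne b$. Then $q$ is constant on $J$, and so is $yp=c-bq$. If $yp$ is a nonzero constant, then $\dot y=-y\dot p/p$ is locally Lipschitz, which is impossible. If it is zero, then $p=0$, so $q=0$ and $c=0$, which is also impossible. Thus $\tilde b=b$ and $\tilde c=c$. The two states agree on $J$, and hence at time $0$.
\end{proof}

\section{Attack on a noisy ciphertext}\label{sec:noise}

The attack uses slopes, so noise might seem to favour the key holder. We show that it does not improve the key holder's rate. Suppose that both parties observe
\[
dY=y\,dt+\varepsilon\,dB,
\]
where $B$ is a Brownian motion. Fix a plaintext $a\in W^{s,\infty}$, that is, with $s\ge0$ bounded derivatives. Assume that $\xi_0$ is the only compatible secret and that $\Psi'(\xi_0)$ has rank $d$. By Theorem~\ref{th:key}, this holds almost surely for an observable transmitter and a diffuse plaintext when $m>d$. The intruder knows $s$ and a compact set $\mathcal C\subset\Xi$ with $\xi_0$ in its interior. Put
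\[
h_1=\varepsilon^{2/(2s+3)},\qquad h_2=\varepsilon^{2/(2s+5)} .
\]
Choose a smooth $g$, compactly supported in $(-1,1)$, with $\int ug(u)\,du=1$ and $\int u^ig(u)\,du=0$ for the other $i\in\{0,\dots,s+1\}$. Define the slope filter
\[
S_h(t)=h^{-2}\int g\Bigl(\frac{t'-t}{h}\Bigr)\,dY(t').
\]

The attack has four steps.
\begin{enumerate}
\item Form the least-squares piecewise polynomial fit $\hat y$, of degree $s$, on equal cells of length about $h_1$.
\item Group the sign changes of $\hat y$ that are less than $h_2$ apart, and keep one time $\hat t_j$ from each group.
\item Let $\hat\xi_\omega$ be the response to $\hat y$. Choose $\hat\omega\in\mathcal C$ to minimize $\sum_j|H(\hat\xi_\omega(\hat t_j))-S_{h_2}(\hat t_j)|^2$.
\item Output $\hat a=(F(\hat y,\hat\xi_{\hat\omega})-S_{h_1})/\hat y$.
\end{enumerate}

\begin{theorem}\label{th:noise}
Let $\delta_\varepsilon=\varepsilon^{(2s+2)/(2s+5)}$ and $\gamma_\varepsilon=\varepsilon^{2s/(2s+3)}$. Let $t_0\in(0,T)$ satisfy $y(t_0)\ne0$. As $\varepsilon\to0$:
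\begin{enumerate}
\item[(a)] $|\hat\omega-\xi_0|=O_P(\delta_\varepsilon)$ and, if $s\geq1$, $|\hat a(t_0)-a(t_0)|=O_P(\gamma_\varepsilon)$. Both bounds are uniform over a neighbourhood of $(\xi_0,a)$ in $\Xi\times W^{s,\infty}$.
\item[(b)] No attack estimates any coordinate of the secret with error $o_P(\delta_\varepsilon)$ uniformly over such a neighbourhood.
\item[(c)] If $s\ge1$, no receiver estimates $a(t_0)$ with error $o_P(\gamma_\varepsilon)$ uniformly over a neighbourhood of $a$, even if it knows the key and the whole initial state.
\end{enumerate}
\end{theorem}

\begin{proof}
Note that $\delta_\varepsilon=h_2^{s+1}$, $\gamma_\varepsilon=h_1^s$ and $\delta_\varepsilon=o(\gamma_\varepsilon)$. Constants $C$ do not depend on $\varepsilon$.

(a) By \eqref{eq:tx}, $y\in W^{s+1,\infty}$, so the bias of $\hat y$ is $O(h_1^{s+1})$. Its random error is at most $C\varepsilon h_1^{-1/2}$ times the largest modulus of $O(1/h_1)$ standard normal variables. Hence
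\[
\|\hat y-y\|_\infty=O_P\bigl(h_1^{s+1}\sqrt{\log(1/\varepsilon)}\bigr)=o_P(\delta_\varepsilon).
\]
The zeros of $y$ are simple. So with probability tending to one there are $m$ groups, and $|\hat t_j-t_j|=o_P(\delta_\varepsilon)$. Gronwall's inequality gives $H(\hat\xi_\omega(\hat t_j))=\Psi_j(\omega)+o_P(\delta_\varepsilon)$, uniformly on $\mathcal C$.

The ciphertext gains one order of smoothness at a crossing. Since $y(t_j)=0$, the product $ay$ is a polynomial of degree at most $s$ plus $O(|t-t_j|^{s+1})$. The same is true of $F(y,\xi)$. Therefore $y$ is a polynomial of degree at most $s+1$ plus $O(|t-t_j|^{s+2})$.

The filter differentiates such polynomials exactly. Its deterministic error at $\hat t_j$, as an estimate of $\dot y(t_j)$, is thus $O(h_2^{s+1}+|\hat t_j-t_j|)$. By Brownian scaling, its random part on $|t-t_j|\le h_2$ is $\varepsilon h_2^{-3/2}=\delta_\varepsilon$ times a smooth Gaussian process on $[-1,1]$ of fixed law. So $S_{h_2}(\hat t_j)=\Psi_j(\xi_0)+O_P(\delta_\varepsilon)$. The minimization then gives $|\Psi(\hat\omega)-\Psi(\xi_0)|=O_P(\delta_\varepsilon)$.

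On $\mathcal C$ we have $|\omega-\xi_0|\le C|\Psi(\omega)-\Psi(\xi_0)|$. This follows from the rank condition near $\xi_0$, and from uniqueness and compactness elsewhere. It proves the first bound.

For $s\ge1$, $S_{h_1}(t_0)-\dot y(t_0)=O_P(h_1^s+\varepsilon h_1^{-3/2})=O_P(\gamma_\varepsilon)$. All other errors in $\hat a(t_0)$ are $O_P(\delta_\varepsilon)$, which proves the second bound. The crossings, $\Psi$ and $\Psi'$ depend continuously on $(\xi_0,a)$, so all constants can be chosen locally uniformly.

(b) We use the standard two-point method \cite{Tsybakov}. The total variation distance between the observations of two ciphertexts is at most their $L^2$ distance divided by $\varepsilon$. Let $\kappa>0$ be small and $|\omega-\xi_0|\le\kappa\delta_\varepsilon$. It suffices to find a plaintext $\tilde a$ with $\|\tilde a-a\|_{W^{s,\infty}}\le C\kappa$ whose ciphertext $\tilde y$, under the secret $\omega$, satisfies $\|\tilde y-y\|_2\le C\kappa\varepsilon$.

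Take a smooth $\chi$, compactly supported in $(-1,1)$, with $\chi(0)=0$ and $\chi'(0)=1$. With $h=h_2$, put
\[
\tilde y=y+\Delta,\qquad \Delta(t)=\sum_j\beta_j\,h\,\chi\Bigl(\frac{t-t_j}{h}\Bigr).
\]
Let $\tilde\xi$ be the response to $\tilde y$ from $\omega$. We require
\[
\beta_j=H(\tilde\xi(t_j))-H(\xi(t_j)),\qquad j=1,\dots,m.
\]
The right side is continuous in $\beta$ and, for $|\beta|\le1$, is bounded by $C(\kappa h^{s+1}+h^2|\beta|)$. For small $h$, Brouwer's theorem gives a solution with $|\beta|\le C\kappa h^{s+1}$. Then
\[
\|\Delta\|_{W^{s+2,\infty}}\le C\kappa,\qquad \|\Delta\|_2\le C\kappa h^{s+5/2}=C\kappa\varepsilon ,
\]
and $\tilde y$ has the same simple zeros as $y$. The plaintext that produces $\tilde y$ satisfies
\[
\tilde a-a=\frac{W-a\Delta}{\tilde y},\qquad W=F(\tilde y,\tilde\xi)-F(y,\xi)-\dot\Delta .
\]
Gronwall's inequality and repeated differentiation of the response equation give $\|W\|_{W^{s+1,\infty}}\le C\kappa$. By the choice of $\beta$, $W(t_j)=0$.

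If $f(t_j)=0$, then
\[
\frac{f(t)}{t-t_j}=\int_0^1f'(t_j+u(t-t_j))\,du ,
\]
and this function has $W^{s,\infty}$ norm at most $C\|f\|_{W^{s+1,\infty}}$. Apply this to $W$, $\Delta$ and $\tilde y$ near each $t_j$, where $\tilde y/(t-t_j)$ is bounded away from zero. Elsewhere $\tilde y$ itself is bounded away from zero. It follows that $\|\tilde a-a\|_{W^{s,\infty}}\le C\kappa$.

(c) Keep the secret, put $h=h_1$, and take
\[
\tilde a=a+\dot E,\qquad E(t)=\kappa h^{s+1}\chi\Bigl(\frac{t-t_0}{h}\Bigr).
\]
Then $\|\tilde a-a\|_{W^{s,\infty}}\le C\kappa$ and $\tilde a(t_0)-a(t_0)=\kappa\gamma_\varepsilon$. The pair $(e^E\tilde y,\tilde\xi)$ satisfies \eqref{eq:tx} with plaintext $a$, up to a perturbation of size $O(\kappa h^{s+1})$ on an interval of length $2h$. Hence $e^E\tilde y-y=O(\kappa h^{s+2})$ uniformly, and
\[
\|\tilde y-y\|_2\le C\kappa h^{s+3/2}=C\kappa\varepsilon .
\]
The two-point argument applies again.
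\end{proof}

Even for a merely bounded plaintext, the key is thus recovered with the optimal error $\varepsilon^{2/5}$. For smoother plaintexts, the part of the decoding error due to ignorance of the key is of smaller order than the error that the key holder cannot avoid.

\section{Conclusions}

The insecurity found in \cite{AMRP} does not depend on a slow binary message. When the modulated parameter multiplies the transmitted variable, each zero crossing leaks one equation, whatever the plaintext. For almost every waveform, five crossings break the Lorenz scheme, and this number is sharp. In small white noise, the key does not improve the rate of decoding.

The results have limits. They concern analytic transmitters of the form \eqref{eq:tx}, which does not include the Chua example of \cite{Feki}. The ciphertext must cross zero, as Lemma~\ref{lem:compat} shows is necessary for an unrestricted plaintext. The blind result assumes exact data and does not give an efficient search. The constants in Theorem~\ref{th:noise} depend on the ciphertext, and no simulations are reported. Within this class, making the modulation faster, weaker or noise-like does not make the scheme secure.

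\end{document}
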